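\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=1pt, topsep=1pt, label=(\arabic*)}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[subsection]
\newtheorem{subproposition}[sublemma]{Proposition}
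\newtheorem{subtheorem}[sublemma]{Theorem}
\newtheorem{subcorollary}[sublemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\large\textbf{Lower Bounds on Essential Dimension for Hilbert Modular Equations with Accessory Irrationalities of Arbitrary Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We develop a quantitative form of the fixed point method and use it to obtain lower bounds on essential dimension that survive accessory irrationalities of arbitrary degree. Let $Y\to X$ be the principal congruence cover of an $n$-dimensional Hilbert modular variety at a large prime of degree one. We show that its essential dimension is at least $\min(n,3)$ after every generically finite base change $X'\to X$ such that $X'$ is not of general type, and after every base change of bounded ramification. As a consequence, the modular equations of $\Q(\cos\frac{2\pi}{7})$ at such primes define algebraic functions of three variables that cannot be solved by algebraic functions of two variables, however many are used, unless the formula passes through a function field of general type. This is a restricted form of Hilbert's 13th problem for modular functions. The unrestricted problem remains open.
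\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We work over $\C$. The \emph{essential dimension} of a finite \'etale algebra over a field $K\supset\C$ is the least transcendence degree of a subfield of $K$ over which the algebra can be defined \cite{BR97}. For a generically finite cover $Y\to X$ of an irreducible variety, $\ed(Y\to X)$ is the essential dimension of the generic fiber. It counts the variables that remain after the best rational change of coordinates. The cover is \emph{incompressible} if $\ed(Y\to X)=\dim X$.

The classical theory of equations allows more than rational changes of coordinates. One may first adjoin \emph{accessory irrationalities}, that is, pull the cover back along a generically finite map $X'\to X$. This leads to towers
\begin{equation}\label{eq:tower}
\C(X)=K_0\subset K_1\subset\cdots\subset K_r,\qquad K_i=K_{i-1}(\theta_i).
\end{equation}
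Such a tower has \emph{level} at most $l$ if every $\theta_i$ is algebraic over a subfield of $K_{i-1}$ of transcendence degree at most $l$. The \emph{resolvent degree} of an equation over $K_0$ is the least level of a tower in which it has a root \cite{AS76,FW19}. The algebraic form of Hilbert's 13th problem predicts that the general equation of degree seven has resolvent degree $3$. At present no equation is known to have resolvent degree greater than $1$; see \cite{RS26}.

Farb, Kisin, and Wolfson proposed congruence covers of Shimura varieties as a place to look for lower bounds. They showed that Hilbert's conjectures are equivalent to statements about particular congruence covers, among them a cover of the Hilbert modular surface of $\Q(\sqrt5)$ \cite{FKW23}. They also proved that many congruence covers are incompressible \cite{FKW21,FKW24}. Brosnan and Fakhruddin \cite{BF24} obtained such results from fixed points on toroidal compactifications, and Chen \cite{Che26} extended their method to mixed Shimura varieties.

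These theorems bound the essential dimension at a prime $\ell$, so they allow accessory irrationalities of degree prime to $\ell$. Farb and Wolfson \cite{FW25} treat accessory irrationalities of bounded degree. Koll\'ar and Zhuang \cite{KZ25} prove incompressibility of isogenies by birational geometry, with no accessory irrationalities. In each case the degree of $X'\to X$ is constrained, whereas the degrees in \eqref{eq:tower} are arbitrary.

In this paper we place no condition on the degree or on the monodromy group of $X'\to X$. We constrain its canonical class instead.

Here is the main example. The Hilbert modular threefold of $F=\Q(\cos\frac{2\pi}7)$ is unirational (Subsection \ref{subsec:three}). For a prime $\fp$ of $F$ of prime norm $p$, the $\fp$-isogenies of the generic abelian threefold with real multiplication by $\cO_F$ correspond to the roots of an equation of degree $p+1$, the \emph{modular equation}. We prove that for large $p$ this algebraic function of three variables cannot be reduced to two variables by any substitution of rational functions of maximal rank. Nor can it be solved by any tower of level $2$ whose fields are unirational.

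We now state the main theorem. Let $F$ be a totally real field of degree $n\geq2$, and let $\fp\subset\cO_F$ be a prime ideal whose norm $p$ is a prime number. Put
\begin{gather*}
\Gamma=PSL_2(\cO_F),\qquad G=PSL_2(\F_p),\qquad \Gamma(\fp)=\ker(\Gamma\twoheadrightarrow G),\\
X=\Gamma\backslash\HH^n,\qquad Y=\Gamma(\fp)\backslash\HH^n .
\end{gather*}
Fix a smooth projective model $\overline X$ of $X$ that dominates a toroidal compactification, and an ample divisor $A$ on $\overline X$. Degrees of divisors on $\overline X$ are taken with respect to $A$.

Let $X'$ be an irreducible smooth projective variety with a surjective, generically finite morphism to $\overline X$. Let $Y'$ be the normalization of $X'$ in the algebra $\C(X')\otimes_{\C(X)}\C(Y)$, and let $\Delta$ be the sum of the prime divisors of $X'$ over which $Y'$ ramifies.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $p_0$, depending only on $F$ and $(\overline X,A)$, with the following property. Let $p\geq p_0$, and suppose that one of these conditions holds.
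\begin{enumerate}[label=(\alph*)]
\item $X'$ is not of general type.
\item The branch divisor of $X'\to\overline X$ has degree $b$, the ramification indices along its components are at most $m$, and $m(b+1)\leq p^{c/2}$.
\item More generally, $K_{X'}-p^c\Delta$ is not big.
\end{enumerate}
Then
\begin{enumerate}
\item $Y'$ is irreducible.
\item There is no dominant $G$-equivariant rational map from $Y'$ to a faithful $G$-variety of general type of dimension less than $n$.
\item $\ed(Y'\to X')\geq\min(n,3)$.

In particular, $Y'\to X'$ is incompressible if $n\leq3$.
\end{enumerate}
\end{theorem}

The modular equation of level $\fp$ is the cover $Y/B\to X$, where $B\subset G$ is a Borel subgroup.

\begin{corollary}\label{cor:tower}
Let $p\geq p_0$. Suppose that the modular equation of level $\fp$ has a root in a tower \eqref{eq:tower} of level less than $\min(n,3)$. Then $K_{r-1}$ is the function field of a variety of general type, and no model of $K_{r-1}$ satisfies (b).
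\end{corollary}

\begin{remark}
The constant $p_0$ does not depend on $X'$, and the length $r$ of the tower is unrestricted. For every $F$, condition (b) covers accessory irrationalities of unbounded degree. Condition (a) can hold only if $X$ is not of general type. This happens for finitely many $F$ \cite{Tsu85}, which include the fields giving our functions of two and three variables.
\end{remark}

\begin{remark}
The Sylow subgroups of $G$ are cyclic or dihedral. Hence every $G$-cover has essential dimension at most $2$ at every prime. The bound $3$ therefore cannot be obtained by the methods of \cite{FKW21,FKW24,BF24,Che26}, even for $X'=\overline X$. Conversely, a $p$-incompressible congruence cover may become compressible over a rational variety; see Section \ref{sec:limits}.
\end{remark}

\begin{remark}\label{rem:short}
We do not prove that any resolvent degree exceeds $1$. The hypotheses of Theorem \ref{thm:main} are a real restriction: adjoining the square root of a general function of very large degree violates both (a) and (b). The number $3$ enters only through Lemma \ref{lem:surfaces}. If that lemma holds in all dimensions less than $n$, then part (2) shows that $Y'\to X'$ is incompressible.
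\end{remark}

The idea of the proof is as follows. Suppose that $Y'$ maps to a $G$-variety $Z$ of smaller dimension. A divisor of $Y'$ fixed pointwise by some $\sigma\neq1$ lies over a fixed point of $\sigma$ in the Baily--Borel compactification of $Y$, and also over the fixed locus of $\sigma$ in $Z$. We show that the points of $Y'$ close to such a pair of fixed points occupy a fraction of the total volume which is a negative power of $p$. The ramification of $Y'\to X'$ is then negligible compared with $K_{Y'}$, and so $X'$ inherits the positivity of $Y'$.

The closest earlier arguments concern the surfaces $(X(p)\times X(p))/G$. Kani and Schanz \cite{KS98} showed that they are of general type. Bakker and Tsimerman \cite{BT16} studied curves on them by combining the repulsion of special points with the volume estimates of Hwang and To \cite{HT02}. We borrow this strategy, and the potential $-(y_1\cdots y_n)^{1/n}$ at a cusp from \cite{BT18}. In our situation the second factor $Z$ is unknown, and nothing can be assumed about its fixed points. Proposition \ref{prop:q} and Lemma \ref{lem:mass} deal with this.

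The paper is organized as follows. Section \ref{sec:ed} reduces the problem to targets of general type. Section \ref{sec:fixed} constructs functions that detect fixed points on an arbitrary $G$-variety. Section \ref{sec:hmv} contains the geometry of Hilbert modular varieties. Theorem \ref{thm:main} and Corollary \ref{cor:tower} are proved in Section \ref{sec:proof}. Section \ref{sec:examples} gives examples of lower bounds, and Section \ref{sec:limits} gives examples where the analogous statements fail.

\section{Essential dimension}\label{sec:ed}

Varieties are irreducible unless we say otherwise. A \emph{compression} of a faithful $G$-variety is a dominant equivariant rational map to another faithful $G$-variety. Such a variety always has a smooth projective equivariant model.

\begin{lemma}\label{lem:descent}
Let $K/\C$ be finitely generated, and let $L/K$ be Galois with simple group $G$. Let $\C\subset E\subset K$, and let $\overline E$ be the algebraic closure of $E$ in $\overline K$. If $L$ and $K\overline E$ are not linearly disjoint over $K$, then $G$ acts faithfully on $L\cap\overline E$ and $L/K$ descends to $K\cap\overline E$.
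\end{lemma}

\begin{proof}
The field $L\cap K\overline E$ is a nontrivial Galois extension of $K$, so it equals $L$. Restriction identifies $\mathrm{Gal}(K\overline E/K)$ with $\mathrm{Gal}(\overline E/K\cap\overline E)$. Under this identification $L$ corresponds to $L\cap\overline E$.
\end{proof}

If $L/K$ descends to $E$, it is split by $K\overline E$. Hence the essential dimension of $L/K$ is the least dimension of the target of a compression.

\begin{lemma}\label{lem:surfaces}
If $p$ is large enough, every faithful $PSL_2(\F_p)$-variety $Z$ of dimension at most $2$ has a compression onto a variety of general type.
\end{lemma}

\begin{proof}
A finite group of automorphisms of a curve of genus at most one is solvable or isomorphic to $A_5$. This settles the case of curves. Let $Z$ be a surface. It is not rational, because the plane Cremona group has the Jordan property \cite{Ser09}.

If $Z$ is irrational and ruled, or has Kodaira dimension one, it has a canonical fibration over a curve with fibers of genus at most one. The simple group $G$ cannot act faithfully on the fibers, so it acts faithfully on the base.

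Suppose that $Z$ has Kodaira dimension zero, and replace it by its minimal model. If $Z$ is abelian or bielliptic, then $G$ acts trivially on $H^1(Z,\Q)$, which has dimension at most $4$. So $G$ acts on the Albanese variety by translations, hence trivially. This is impossible, since the Albanese fibers are points or curves of genus one. If $Z$ is a K3 or Enriques surface, we obtain an automorphism of order $p$ of a K3 surface. It acts faithfully on $H^2$, so $p\leq23$.
\end{proof}

\section{A quantitative fixed point method}\label{sec:fixed}

From now on $p$ is large. We write $\Lambda$ for any quantity of the form $C(\log p)^C$, where $C$ depends only on $F$ and on the dimensions of the varieties involved. Its value may change from line to line. We use the normalizations $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $du\wedge d^cu=\frac i{2\pi}\partial u\wedge\bar\partial u$, so that $dd^c\log|t|^2=[t=0]$. The \emph{inertia group} of a prime divisor is the cyclic group of elements that fix it pointwise.

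Let $V$ be a nontrivial irreducible unitary representation of $G$, and let $\PP(V)$ be the space of lines in $V$, with $\FS=dd^c\log|x|^2$. For lines $z,z'$ spanned by unit vectors $x,x'$, put
\[
\dist(z,z')=\bigl(1-|\langle x,x'\rangle|^2\bigr)^{1/2}.
\]
This is a $G$-invariant metric. We need the following result.

\begin{theorem}[Helfgott \cite{Hel08}]\label{thm:helfgott}
There is an absolute constant $a$ such that, for large $p$, the Cayley graph of $SL_2(\F_p)$ with respect to any generating set has diameter at most $(\log p)^a$.
\end{theorem}

The same bound then holds for $G$. Put $\eta=\frac12(\log p)^{-a}$.

\begin{lemma}\label{lem:Qz}
For every $z\in\PP(V)$, the elements $g\in G$ with $\dist(z,gz)<\eta$ generate a proper subgroup $Q_z$ of $G$.
\end{lemma}

\begin{proof}
Otherwise Theorem \ref{thm:helfgott} and the triangle inequality give $\dist(z,gz)\leq\frac12$ for all $g$. By Schur orthogonality, the average of $\dist(z,gz)^2$ over $G$ is $1-1/\dim V\geq\frac12$. This is a contradiction.
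\end{proof}

We want a function that vanishes along fixed divisors and is small only near almost fixed points. The distance to the fixed locus is not good enough. A divisor with inertia of order $p$ requires vanishing of order about $p$, and we can afford curvature of size $\Lambda$ only. The next proposition achieves both.

\begin{proposition}\label{prop:q}
For every nontrivial cyclic subgroup $C\subset G$ there is a smooth function $q_C\colon\PP(V)\to[0,1]$ with the following properties, for an integer $k\leq\Lambda$ that depends only on $p$.
\begin{enumerate}
\item $|x|^{2k}q_C$ is a sum of squared absolute values of homogeneous polynomials of degree $k$. Moreover $dq_C\wedge d^cq_C\leq k\FS$ and $\pm dd^cq_C\leq k\FS$.
\item If $q_C(z)\leq\frac12$, then $C\cap Q_z\neq1$.
\item Let $f\colon W\to\PP(V)$ be an equivariant morphism from a smooth faithful $G$-variety. Let $D\subset W$ be a prime divisor whose inertia group has order $r>1$ and lies in $C$. If $t$ is a local equation of $D$ at a general point, then near that point
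\[
\log (q_C\circ f)\leq\frac{\eta r}{2\pi}\log|t|^2+O(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Decompose $x=\sum_\chi x_\chi$ according to the characters of $C$. The numbers $|x_\chi|^2/|x|^2$ form a probability distribution on the characters, which depends only on the line $z=[x]$. Let $k=2\lceil4\eta^{-2}\log(4p)\rceil$. Call a tuple $(\chi_1,\dots,\chi_k)$ \emph{spread} if for every $\sigma\in C\setminus\{1\}$ there are $i,j$ with $|\chi_i(\sigma)-\chi_j(\sigma)|\geq\eta$. Let $q_C(z)$ be the probability that $k$ independent samples form a spread tuple:
\[
q_C(z)=|x|^{-2k}\sum_{(\chi_1,\dots,\chi_k)\ \mathrm{spread}}|x_{\chi_1}|^2\cdots|x_{\chi_k}|^2 .
\]

(1) We have $q_C=|\Pi x^{\otimes k}|^2/|x^{\otimes k}|^2$ for an orthogonal projection $\Pi$ of $V^{\otimes k}$. Let $y$ be a unit vector in $V^{\otimes k}$ and let $v\perp y$. The function $h(t)=|\Pi(y+tv)|^2/|y+tv|^2$ satisfies $|\partial_th(0)|\leq|v|$ and $\partial_t\bar\partial_th(0)=|\Pi v|^2-h(0)|v|^2$. This gives the two inequalities on $\PP(V^{\otimes k})$ with constant $1$. The map $x\mapsto x^{\otimes k}$ multiplies the Fubini--Study form by $k$.

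(2) Suppose that $C\cap Q_z=1$, and let $\sigma\in C\setminus\{1\}$. For two independent samples $\chi,\chi'$,
\[
\mathbb E\,|\chi(\sigma)-\chi'(\sigma)|^2=2\bigl(1-|\mathbb E\,\chi(\sigma)|^2\bigr)=2\,\dist(z,\sigma z)^2\geq2\eta^2 .
\]
Hence $|\chi(\sigma)-\chi'(\sigma)|\geq\eta$ with probability at least $\eta^2/4$. Group the $k$ samples into pairs. Since $|C|\leq p$, we get $1-q_C(z)\leq p(1-\eta^2/4)^{k/2}\leq\frac14$.

(3) Let $\zeta=e^{2\pi i/r}$. Choose $t$ and a generator $\sigma$ of the inertia group so that $t\circ\sigma=\zeta t$. Lift $f$ locally to a holomorphic map $x$ into $V$, normalized by requiring that a suitable linear form, which is an eigenvector of $C$, take the value $1$. There is then a character $\chi_0$ such that $x_\chi\circ\sigma=(\chi/\chi_0)(\sigma)\,x_\chi$ for all $\chi$. If $x_\chi$ vanishes to finite order $m_\chi$ along $D$, it follows that $\zeta^{m_\chi}=(\chi/\chi_0)(\sigma)$. A spread tuple that contributes to $q_C\circ f$ therefore contains characters $\chi,\chi'$ with
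\[
\eta\leq|\zeta^{m_\chi}-\zeta^{m_{\chi'}}|\leq\frac{2\pi}{r}|m_\chi-m_{\chi'}| .
\]
So one of its factors vanishes to order at least $\eta r/2\pi$.
\end{proof}

\section{Basics on Hilbert modular varieties}\label{sec:hmv}

Our reference for the standard facts in this section is \cite{vdG88}. Constants denoted by $C_0,C_1$ or $O(\cdot)$ depend only on $F$.

\subsection{Special points}\label{subsec:special}

Write $z_i=x_i+\sqrt{-1}\,y_i$ for the coordinates on $\HH^n$, and put $\omega_h=-dd^c\log(y_1\cdots y_n)$. A \emph{special point} $\xi$ is an elliptic point of $\Gamma$ in $\HH^n$ or a cusp in $\PP^1(F)$. There are finitely many $\Gamma$-orbits of special points. Each projection $\Gamma\to PSL_2(\R)$ is injective, so a nontrivial element of $\Gamma$ fixes at most one point of $\HH^n$. We attach to $\xi$ a function $\varphi_\xi$ on $\HH^n$ and a cyclic subgroup $C_\xi\subset G$.

If $\xi$ is elliptic, put $w_i=(z_i-\xi_i)/(z_i-\bar\xi_i)$ and
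\[
\varphi_\xi=-\sum_i\log(1-|w_i|^2).
\]
This differs by $O(1)$ from the sum of the hyperbolic distances from $z_i$ to $\xi_i$. Let $C_\xi$ be the image in $G$ of the finite cyclic stabilizer $\Gamma_\xi$. For $p>4^n$ the group $\Gamma(\fp)$ is torsion-free, so $\Gamma_\xi\cong C_\xi$.

If $\xi=(u:v)$ is a cusp, let $\fa$ be the fractional ideal $(u,v)$. A matrix of $SL_2(F)$ with first column $(u,v)$ gives coordinates $z'$ in which $\xi=\infty$ and $y_i'=y_i/|v_iz_i-u_i|^2$. Put
\[
N_\xi=\Nm(\fa)^2\,y_1'\cdots y_n',\qquad\varphi_\xi=-\log N_\xi .
\]
The stabilizer $\Gamma_\xi$ acts by $z'\mapsto\epsilon^2z'+x$, where $\epsilon$ is a unit. Its translations are those by $x\in\fa^{-2}$, and such a translation lies in $\Gamma(\fp)$ exactly when $x\in\fp\fa^{-2}$. Let $C_\xi$ be the image of the group of translations. It is the subgroup of order $p$ that fixes the reduction of $\xi$ in $\PP^1(\F_p)$.

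These definitions are $\Gamma$-equivariant. In both cases
\begin{equation}\label{eq:self}
dd^c\varphi_\xi=\omega_h,\qquad d\varphi_\xi\wedge d^c\varphi_\xi\leq n\,\omega_h .
\end{equation}
For $n=1$ this is a direct computation, and the general case follows from the Cauchy--Schwarz inequality.

For distinct cusps $\xi=(u:v)$ and $\xi'=(u':v')$ we have $|v_iz_i-u_i|\,|v_i'z_i-u_i'|\geq y_i|u_iv_i'-u_i'v_i|$. The determinant $uv'-u'v$ lies in $\fa\fa'$, and it lies in $\fp\fa\fa'$ if the cusps have the same reduction. Therefore
\begin{equation}\label{eq:cusps}
\varphi_\xi+\varphi_{\xi'}\geq0,\qquad\text{and}\qquad\varphi_\xi+\varphi_{\xi'}\geq2\log p\quad\text{if }C_\xi=C_{\xi'} .
\end{equation}
The values of the cusp functions at elliptic points are bounded below, and $\log y$ is $1$-Lipschitz on $\HH$. Hence there is $C_0\geq0$ such that
\begin{equation}\label{eq:depth}
\varphi_\xi+\varphi_{\xi'}\geq-C_0\quad\text{for every special point $\xi$ and every cusp $\xi'\neq\xi$.}
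\end{equation}

\subsection{Special points attached to a proper subgroup}

Put $T_*=(\log p)/(20n)$.

\begin{sublemma}\label{lem:count}
Let $Q\subset G$ be a proper subgroup and $z\in\HH^n$. There are at most $\Lambda$ special points $\xi$ with $\varphi_\xi(z)\leq T_*$ and $C_\xi\cap Q\neq1$.
\end{sublemma}

\begin{proof}
Two distinct subgroups of order $p$ generate $G$. By \eqref{eq:cusps}, at most one cusp occurs.

Let $\xi_1,\dots,\xi_N$ be the elliptic points that occur. Choose $\gamma_j\in\Gamma_{\xi_j}\setminus\{1\}$ with image in $Q$. These elements are distinct. After translating by $\Gamma$ and conjugating $Q$, we may assume that $\xi_1$ belongs to a fixed finite set. In each factor, $\gamma_j$ moves $\xi_1$ by at most $4T_*+O(1)$. So its matrix entries are $O(e^{2T_*})$ in every real embedding, and a word of length at most $8$ in the $\gamma_j^{\pm1}$ has entries $O(p^{4/(5n)})$. A nonzero element of $\fp$ has norm at least $p$. Consequently such a word is trivial if its image in $G$ is trivial, and a commutator $[\gamma_i,\gamma_j]$ has trace $2$ if its trace is $2$ modulo $\fp$.

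By Dickson's theorem \cite[II.8.27]{Hup67}, either $|Q|\leq60$, or $Q$ lies in a Borel subgroup, or $Q$ lies in a dihedral subgroup.

If $|Q|\leq60$, then $N\leq60$, since the $\gamma_j$ have distinct images.

If $Q$ lies in a Borel subgroup, then every $[\gamma_i,\gamma_j]$ has trace $2$. So in each factor $\gamma_i$ and $\gamma_j$ have a common fixed point in $\PP^1(\C)$, and hence in $\HH$. Thus $N\leq1$.

Suppose that $Q$ lies in a dihedral group. The $\gamma_j$ that map to rotations commute with one another, so there is at most one of them. Discard it and renumber. The remaining $\gamma_j$ are involutions, and the products $\gamma_1\gamma_j$ commute with one another. In each factor, $\gamma_1\gamma_j$ with $j\neq1$ is a product of two distinct half-turns. It is therefore hyperbolic, and its axis passes through the centers of both. Commuting hyperbolic elements have the same axis. Hence all the $\xi_j$ lie on one product of $n$ geodesics, within distance $O(T_*)$ of $\xi_1$. Distinct elliptic points are separated by a distance bounded below in terms of $F$. So $N=O(T_*^n)$.
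\end{proof}

\subsection{A smooth form and its local potentials}

Let $Y^*$ be the Baily--Borel compactification of $Y$. Let $\overline Y\to Y^*$ be a smooth projective toroidal compactification, with boundary divisor $\partial$. Put $H=\frac12(K_{\overline Y}+\partial)$. Near a cusp, $K_{\overline Y}+\partial$ is generated by $dz_1'\wedge\cdots\wedge dz_n'$, whose invariant squared norm is a constant multiple of $e^{-2\varphi_\xi}$.

We flatten this metric deep in the cusps. Let $S=T_*+C_0$. Choose a smooth, convex, nondecreasing function $\tau$ with $\tau(t)=t$ for $t\geq-S$ and $\tau(t)=-S-1$ for $t\leq-S-2$. Define $\omega=dd^c\tau(\varphi_\xi)$ on each of the disjoint cusp regions $\{\varphi_\xi<0\}$, and $\omega=\omega_h$ elsewhere. Then $\omega$ is a smooth semipositive form on $\overline Y$, it vanishes near $\partial$, and it represents $H$. In particular $H$ is nef and big. By \eqref{eq:depth},
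\begin{equation}\label{eq:omega}
\omega=dd^c\tau(\varphi_\xi)\quad\text{on }\{\varphi_\xi\leq T_*\},\text{ for every special point }\xi .
\end{equation}

\begin{sublemma}\label{lem:u}
Let $T\geq0$ and $0<\eps<1$, and suppose that $T'=T+n\log(2/\eps)$ is at most $T_*$. There is a $\Gamma$-equivariant family of $C^{1,1}$ functions $u_\xi$ on $\HH^n$ such that
\[
|u_\xi|\leq\Lambda\,\mathbf 1_{\{\varphi_\xi<T'\}},\qquad
dd^cu_\xi\geq\bigl(\mathbf 1_{\{\varphi_\xi<T\}}-\eps\,\mathbf 1_{\{\varphi_\xi<T'\}}\bigr)\,\omega .
\]
For each $\Gamma(\fp)$-orbit $s$ of special points, $u_s=\sum_{\xi\in s}u_\xi$ defines a $C^{1,1}$ function on $\overline Y$.
\end{sublemma}

\begin{proof}
Let $T''=T+n\log(1+1/\eps)$, so that $T''<T'$. Let $\theta$ be the $C^{1,1}$ function that vanishes on $[T'',\infty)$ and satisfies
\[
\theta'(t)=1\quad(t\leq T),\qquad\theta'(t)=(1+\eps)e^{-(t-T)/n}-\eps\quad(T\leq t\leq T'').
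\]
Put $u_\xi=\theta(\tau(\varphi_\xi))$. Then $|u_\xi|\leq T_*+S+1$. On $\{\varphi_\xi<T\}$ we have $dd^cu_\xi=\omega$ by \eqref{eq:omega}. On $\{T<\varphi_\xi<T''\}$ we have $\omega=\omega_h$ and $\theta''\leq0$, so \eqref{eq:self} gives
\[
dd^cu_\xi\geq(\theta'+n\theta'')\,\omega=-\eps\,\omega .
\]
The sum defining $u_s$ is locally finite. By \eqref{eq:depth} it is constant near each cusp.
\end{proof}

\subsection{Poles along fixed divisors}

We define another $\Gamma$-equivariant family of functions $\psi_\xi\leq0$. If $\xi$ is elliptic, multiply $|\Gamma_\xi|\log\sum_i|w_i|^2$ by a smooth radial cutoff that equals $1$ near $\xi$. If $\xi$ is a cusp, multiply $-4\pi N_\xi^{1/n}$ by a smooth cutoff in $N_\xi$ that equals $1$ for $N_\xi$ large. We choose the cutoffs independently of $\fp$, so that the supports are pairwise disjoint and $\operatorname{supp}\psi_\xi\subset\{\varphi_\xi<1\}$.

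Before the cutoff, both functions are plurisubharmonic. For the cusp this holds because the geometric mean is concave. The cutoffs vary only on a set that is compact modulo $\Gamma$, and $\omega=\omega_h$ there when $p$ is large. Hence
\begin{equation}\label{eq:psi}
dd^c\psi_\xi\geq-C_1\omega .
\end{equation}
The sum $\psi=\sum_\xi\psi_\xi$ descends to $Y$. It is bounded above, so it extends to $\overline Y$ with $dd^c\psi\geq-C_1\omega$.

\begin{sublemma}\label{lem:lelong}~
\begin{enumerate}
\item Let a subgroup of $G$ act on a smooth variety $W$, and let $\phi\colon W\to Y^*$ be a dominant equivariant morphism. Let $D\subset W$ be a prime divisor with inertia group $I$ of order $r>1$. Then $\phi(D)$ is the image of a special point $\xi$ with $I\subset C_\xi$, and $\psi\circ\phi$ has Lelong number at least $r$ along $D$.
\item The class $K_{\overline Y}-H$ is pseudoeffective. In particular, $\overline Y$ is of general type.
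\end{enumerate}
\end{sublemma}

\begin{proof}
(1) The points of $Y^*$ with nontrivial stabilizer are the finitely many images of special points. So $\phi(D)$ is the image of some $\xi$. If $\xi$ is elliptic, the stabilizer is $C_\xi$, and the holomorphic functions $w_i\circ\phi$ vanish on $D$. The Lelong number is then at least $|\Gamma_\xi|\geq r$.

Let $\xi$ be a cusp. Take a small $I$-stable disc transverse to $D$ at a general point, with a coordinate $t$ on which a generator $\sigma$ of $I$ acts by $e^{2\pi i/r}$. Write $t=e^{2\pi i\zeta/r}$, and lift $\phi$ to a map $\zeta\mapsto z'(\zeta)$ from a half-plane into $\{\varphi_\xi<0\}$. Then $z'(\zeta+1)=\gamma z'(\zeta)$ for some $\gamma\in\Gamma$ that maps to $\sigma$. Since the cusp regions are disjoint, $\gamma\in\Gamma_\xi$. By the Schwarz lemma, the distance from $z'(\zeta)$ to $z'(\zeta+1)$ tends to zero as $\operatorname{Im}\zeta\to\infty$. So $\gamma$ is the translation by some $x\in\fa^{-2}$, and $I\subset C_\xi$.

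Each $y_i'$ is a positive harmonic function on the punctured disc whose conjugate has period $x_i$ in $\zeta$. By B\^ocher's theorem, $x_i\geq0$ and $y_i'=x_i\operatorname{Im}\zeta+O(1)$. As $N_\xi\to\infty$, we have $x\neq0$. Since $\operatorname{Im}\zeta=-\frac r{4\pi}\log|t|^2$, we conclude that
\begin{equation}\label{eq:lelong}
\psi\circ\phi\leq r\,\Nm(x\fa^2)^{1/n}\log|t|^2+O(1).
\end{equation}
The ideal $x\fa^2$ is integral, so its norm is at least $1$.

(2) Apply the same argument, with $r=1$, to a component of $\partial$. Now $x\in\fp\fa^{-2}$, so by \eqref{eq:lelong} the Lelong number is at least $p^{1/n}$. Hence $C_1H-p^{1/n}\partial$ is pseudoeffective. For large $p$, so is $H-\partial=K_{\overline Y}-H$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Positivity}

For divisor classes we write $D\preceq D'$ if $D'-D$ is pseudoeffective. We use four known results about smooth projective varieties.

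\begin{subtheorem}\label{thm:known}~
\begin{enumerate}
\item \textup{(\cite{HM06,Tak06})} For each $e$ there is an integer $m_e$ such that $|m_eK_Z|$ defines a birational map for every $e$-dimensional $Z$ of general type.
\item \textup{(\cite{BP08})} If $f\colon W\to Z$ is surjective and the components of a general fiber have nonnegative Kodaira dimension, then $f^*K_Z\preceq K_W$.
\item \textup{(\cite{Bou02})} If $T$ is a closed positive current in the class of a $\Q$-divisor $D$ on a $d$-dimensional variety, then $\vol(D)\geq\int T_{\mathrm{ac}}^d$. Here $T_{\mathrm{ac}}$ is the absolutely continuous part of $T$.
\item \textup{(Diskant's inequality, \cite{BFJ09})} Let $P,L$ be nef and big classes in dimension $d\geq2$, with $L^d=1$. Let $s$ be the largest number with $sL\preceq P$. Then
\[
\bigl((P^{d-1}L)^{\frac1{d-1}}-s\bigr)^d\leq(P^{d-1}L)^{\frac d{d-1}}-P^d .
\]
\end{enumerate}
\end{subtheorem}

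\begin{sublemma}\label{lem:diskant}
Let $L$ be nef and big in dimension $d\geq2$, and let $R$ be effective. If $\vol(L-R)\geq(1-\delta)L^d$ with $0<\delta<1$, then $R\preceq2\delta^{1/d}L$.
\end{sublemma}

\begin{proof}
Rescale so that $L^d=1$, and let $\delta<\delta'<1$. By Fujita approximation, on some modification there is a nef class $P\preceq L-R$ with $P^d\geq1-\delta'$. Since $P\preceq L$ and both classes are nef, $1-\delta'\leq P^{d-1}L\leq1$. Diskant's inequality gives $s\geq1-\delta'-\delta'^{1/d}$. Hence $R\preceq L-P\preceq(1-s)L\preceq2\delta'^{1/d}L$. Push forward and let $\delta'\to\delta$.
\end{proof}

\subsection{The ramification divisor is small}

The following proposition is the heart of the paper.

\begin{subproposition}\label{prop:key}
Fix $e\geq0$. There are $c_1>0$ and $p_1$, depending only on $F$ and $e$, such that the following holds for $p\geq p_1$. Let a subgroup $Q\subset G$ act on a smooth projective variety $W$ of dimension $d$. Let $\phi\colon W\to\overline Y$ be a surjective morphism whose composite with $\overline Y\to Y^*$ is equivariant. Assume one of the following.
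\begin{enumerate}[label=(\Alph*)]
\item $Q=G$, and there is an equivariant surjection $f\colon W\to Z$ onto a smooth projective faithful $G$-variety of general type of dimension $e<d$, such that $(\phi,f)$ is generically finite onto its image.
\item $Q\neq G$, $e=0$, and $\phi$ is generically finite.
\end{enumerate}
Let $R=\sum r_iR_i$, where $R_i$ runs over the prime divisors of $W$ with nontrivial inertia group and $r_i$ is the order of that group. Then $K_W-p^{c_1}R$ is big.
\end{subproposition}

Note that $2\leq n\leq d\leq n+e$. We first fix notation. Pullbacks to $W$ are usually not written.

In case (A), the group $G$ acts nontrivially on $H^0(Z,m_eK_Z)$ by Theorem \ref{thm:known}(1). Choose a nontrivial irreducible subrepresentation, and let $V$ be its dual. Bigness is preserved by birational pushforward, so we may blow up $Z$ and $W$ equivariantly. We can thus assume that the $m_e$-canonical map and the map $Z\dashrightarrow\PP(V)$ are both morphisms. Let $\mu$ be the sum of the pullbacks of Fubini--Study forms by these two maps, and let $M$ be its class. Then $\mu$ is positive on a dense open subset of $Z$, and
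\begin{equation}\label{eq:M}
M\preceq2m_eK_Z .
\end{equation}
For a special point $\xi$, let $q_\xi$ be the pullback to $W$ of the function $q_{C_\xi}$ of Proposition \ref{prop:q}.

In case (B), put $\mu=0$ and $M=0$. Let $q_\xi$ be the constant $0$ if $C_\xi\cap Q\neq1$, and the constant $1$ otherwise.

In both cases $q_\xi$ depends only on the $\Gamma(\fp)$-orbit $s$ of $\xi$, and we also call it $q_s$. Put
\[
\alpha=\omega+\mu,\qquad L=H+M .
\]
The form $\alpha$ is smooth, closed and semipositive on $W$, and it is positive on a nonempty open set. So its class $L$ is nef and big. The hypothesis $e<d$ will be used through the identity $\mu^{e+1}=0$.

Let $\eps=p^{-1/(40n^2(e+1))}$. For $0\leq j\leq e+1$ put
\[
T_j=1+jn\log(2/\eps),\qquad a_j=\frac14+\frac{j}{4(e+1)} .
\]
Then $a_{e+1}=\frac12$, and $T_{e+1}\leq T_*$ for large $p$. For $w\in\phi^{-1}(Y)$, choose a lift $z\in\HH^n$ of $\phi(w)$ and define
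\[
\nu_j(w)=\#\{\xi:\ \varphi_\xi(z)<T_j,\ q_\xi(w)<a_j\}.
\]
This does not depend on the lift. By Proposition \ref{prop:q}(2), all the groups $C_\xi$ counted here meet one proper subgroup of $G$ nontrivially. In case (B) this holds by definition. So Lemma \ref{lem:count} gives
\begin{equation}\label{eq:overlap}
\nu_0\leq\nu_1\leq\cdots\leq\nu_{e+1}\leq\Lambda .
\end{equation}

\begin{sublemma}\label{lem:mass}
We have $\int_W\nu_0\,\alpha^d\leq\Lambda\eps\,L^d$.
\end{sublemma}

\begin{proof}
Put $I_j=\int_W\nu_j\,\alpha^{d-j}\wedge\mu^j$ for $0\leq j\leq e+1$. This makes sense because $e+1\leq d$, and $I_{e+1}=0$. It is enough to prove that
\begin{equation}\label{eq:step}
I_j\leq\Lambda I_{j+1}+\Lambda\eps\,L^d\qquad(0\leq j\leq e).
\end{equation}

Fix $j$, and let $\Theta=\alpha^{d-j-1}\wedge\mu^j$. This is a closed positive form. Let $u_s$ be the functions of Lemma \ref{lem:u} for $T=T_j$ and $T'=T_{j+1}$. Choose a smooth function $\rho\colon[0,1]\to[0,1]$, depending only on $e$ and $j$, which equals $1$ on $[0,a_j]$ and has support in $[0,a_{j+1})$. Put $\chi_s=\rho(q_s)$. By Proposition \ref{prop:q}(1),
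\[
\pm dd^c\chi_s\leq\Lambda\,\mathbf 1_{\{q_s<a_{j+1}\}}\,\mu .
\]

Multiply the inequality of Lemma \ref{lem:u} by $\chi_s$, sum over all special points, and integrate against $\Theta$. This gives
\[
\int_W\nu_j\,\omega\wedge\Theta\leq\sum_s\int_W\chi_s\,dd^cu_s\wedge\Theta+\eps\int_W\nu_{j+1}\,\omega\wedge\Theta .
\]
By \eqref{eq:overlap}, the last term is at most $\Lambda\eps L^d$. By Stokes' theorem and the bounds on $u_\xi$ and $dd^c\chi_s$,
\[
\sum_s\int_W\chi_s\,dd^cu_s\wedge\Theta=\sum_s\int_Wu_s\,dd^c\chi_s\wedge\Theta\leq\Lambda\int_W\nu_{j+1}\,\mu\wedge\Theta=\Lambda I_{j+1} .
\]
Finally, $I_j=\int\nu_j\,\omega\wedge\Theta+\int\nu_j\,\mu\wedge\Theta$, and the second integral is at most $I_{j+1}$. This proves \eqref{eq:step}.
\end{proof}

\begin{sublemma}\label{lem:R}
We have $R\preceq\Lambda\eps^{1/d}L$.
\end{sublemma}

\begin{proof}
Fix a smooth function $\rho_0\colon[0,1]\to[0,1]$ which equals $1$ on $[0,\frac18]$ and has support in $[0,\frac14)$. Put
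\[
\beta_\xi=\frac{2\pi}{\eta}\,\rho_0(q_\xi)\log q_\xi\leq0 .
\]
By Proposition \ref{prop:q}(1), either $\beta_\xi\equiv-\infty$ or $dd^c\beta_\xi\geq-\Lambda\mu$. For $w\in\phi^{-1}(Y)$ and a lift $z$ of $\phi(w)$, define
\[
\Psi(w)=\sum_\xi\max\bigl(\psi_\xi(z),\beta_\xi(w)\bigr).
\]
The $\psi_\xi$ have disjoint supports, so locally at most one term is nonzero. By \eqref{eq:psi}, there is a positive integer $\lambda\leq\Lambda$ such that $dd^c\Psi\geq-\lambda\alpha$. Since $\Psi\leq0$, it extends to $W$ with the same property. Thus
\[
T=\lambda\alpha+dd^c\Psi
\]
is a closed positive current in the class $\lambda L$.

Consider a component $R_i$, and let $\xi$ be the special point given by Lemma \ref{lem:lelong}(1). Near $R_i$ we have $\Psi=\max(\psi\circ\phi,\beta_\xi)$. The first function has Lelong number at least $r_i$ along $R_i$ by that lemma. So does the second, by Proposition \ref{prop:q}(3). In case (B) the second is identically $-\infty$. Hence $T-[R]$ is still positive, by Siu's decomposition.

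The function $\Psi$ vanishes near every point of $\phi^{-1}(Y)$ at which $\nu_0=0$. Theorem \ref{thm:known}(3) and Lemma \ref{lem:mass} now give
\[
\vol(\lambda L-R)\geq\lambda^d\int_{\{\nu_0=0\}}\alpha^d\geq(1-\Lambda\eps)(\lambda L)^d .
\]
Apply Lemma \ref{lem:diskant} to $\lambda L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
In case (A), both $\overline Y$ and $Z$ are of general type. The components of a general fiber of $\phi$ map generically finitely onto members of a covering family of subvarieties of $Z$. So they are points or varieties of general type. The same holds for the fibers of $f$, with $\overline Y$ in place of $Z$. Theorem \ref{thm:known}(2), Lemma \ref{lem:lelong}(2) and \eqref{eq:M} give $H\preceq K_W$ and $M\preceq2m_eK_W$. In case (B), we have $L=H\preceq K_W$ by the ramification formula and Lemma \ref{lem:lelong}(2).

In both cases $\kappa L\preceq K_W$, for a constant $\kappa>0$ that depends only on $e$. By Lemma \ref{lem:R},
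\[
\bigl(\kappa-p^{c_1}\Lambda\eps^{1/d}\bigr)L\preceq K_W-p^{c_1}R .
\]
Choose $c_1$ so that $p^{c_1}=\eps^{-1/(2(n+e))}$. The coefficient on the left is then positive for large $p$, and $L$ is big.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $c_1$ be the smallest of the constants of Proposition \ref{prop:key} for $0\leq e<n$, and put $c=c_1/2$. Note that $c<1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first assume (c). Suppose that (1) or (2) fails. Let $Q$ be the stabilizer of a component of $Y'$, and let $W$ be a smooth projective equivariant model of that component. We choose $W$ to dominate both $X'$ and $\overline Y$ by morphisms. If (1) fails, we are in case (B) of Proposition \ref{prop:key}. If (1) holds and (2) fails, we may arrange that the compression is a morphism to a smooth projective variety, and we are in case (A). In either case $K_W-p^{c_1}R$ is big.

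The morphism $\pi\colon W\to X'$ is generically Galois with group $Q$. Therefore $\pi_*R=|Q|\Delta$, and the ramification formula gives $\pi_*K_W\preceq|Q|(K_{X'}+\Delta)$. The pushforward of a big class by $\pi$ is big. So $K_{X'}-(p^{c_1}-1)\Delta$ is big, which contradicts (c). This proves (1) and (2).

If $\ed(Y'\to X')<\min(n,3)$, then Lemmas \ref{lem:descent} and \ref{lem:surfaces} give a compression of $Y'$ onto a variety of general type of dimension less than $n$. This contradicts (2), and (3) follows.

Clearly (a) implies (c). It remains to show that (b) implies (c). Fix a prime divisor $E\subset\overline X$ that comes from the toroidal boundary. Its local monodromy is a nontrivial translation, which does not depend on $\fp$. For large $p$ its image in $G$ has order $p$.

Let $g\colon X'\to\overline X$ have degree $N$ and branch divisor $D$. Since $m<p$, the cover $Y'\to X'$ ramifies over every prime divisor of $X'$ that dominates $E$. Hence $g_*\Delta\geq\frac NmE$. Also $g_*K_{X'}\preceq N(K_{\overline X}+D)$. If $K_{X'}-p^c\Delta$ were big, we could intersect its pushforward with $A^{n-1}$ and obtain
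\[
K_{\overline X}\cdot A^{n-1}+b>\frac{p^c}{m}\geq(b+1)p^{c/2} .
\]
This is false for large $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tower}]
Put $L=\C(Y)$. Since the modular equation has a root in $K_r$, the algebra $L\otimes_{K_0}K_r$ is not a field. Let $i\geq1$ be the first index for which $L\otimes_{K_0}K_i$ is not a field. Then $LK_{i-1}/K_{i-1}$ is Galois with group $G$. Let $E\subset K_{i-1}$ be a subfield of transcendence degree less than $\min(n,3)$ over which $\theta_i$ is algebraic. By Lemma \ref{lem:descent}, the extension $LK_{i-1}/K_{i-1}$ has essential dimension less than $\min(n,3)$.

By Theorem \ref{thm:main}, no model of $K_{i-1}$ satisfies (a) or (b). Both conditions pass from a finite extension of $K_0$ to its subextensions. So no model of $K_{r-1}$ satisfies them either.
\end{proof}

\section{Examples of lower bounds}\label{sec:examples}

\subsection{Functions of two variables}

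The Hilbert modular surface of $\Q(\sqrt5)$ is rational \cite{vdG88}, and the primes $p\equiv\pm1\pmod5$ split in this field. For large such $p$ we obtain an equation of degree $p+1$ over $\C(x,y)$. By Corollary \ref{cor:tower}, any formula for its roots in terms of arithmetic operations and algebraic functions of one variable generates a surface of general type before its last step. This applies whatever the functions are. In particular they may include the classical modular equation of level $p$, which has the same Galois group.

\subsection{Functions of three variables}\label{subsec:three}

Let $F=\Q(\cos\frac{2\pi}7)$. It has narrow class number one, so $X$ is the moduli space of principally polarized abelian threefolds with real multiplication by $\cO_F$. We recall why $X$ is unirational.

A point of order $7$ on the Jacobian of a curve of genus $2$ defines a cyclic \'etale cover of the curve. The quotient of this cover by a lift of the hyperelliptic involution has genus $3$, and its Jacobian $J$ has real multiplication by $\cO_F$ \cite{Ell01}. The Prym variety of the cover is isogenous to $J^2$, and the Prym map is generically finite \cite{LO16}. So the moduli space of these covers dominates $X$. It is in turn dominated by the moduli space of $(1,7)$-polarized abelian surfaces with canonical level structure: divide by the first basis vector of the level structure and keep the image of the second. The latter space is rational \cite{MS01}.

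\begin{subcorollary}
Let $p\equiv\pm1\pmod7$ be a large prime, and let $\fp$ be a prime of $F$ above $p$. For every dominant rational map $\PP^3\dashrightarrow X$, the modular equation of level $\fp$ over $\C(x,y,z)$ is irreducible and has essential dimension $3$. It has no root in any tower of level $2$ over $\C(x,y,z)$ whose penultimate field is not of general type.
\end{subcorollary}

\begin{proof}
The first statement is case (a) of Theorem \ref{thm:main}. For the second, repeat the proof of Corollary \ref{cor:tower} with $K_0=\C(x,y,z)$.
\end{proof}

\subsection{Bounded ramification}

Let $F$ be arbitrary. Fix a dense open subset $U\subset\overline X$ and an integer $m$. Consider all connected finite \'etale covers of $U$ whose ramification indices along the divisors of $\overline X\setminus U$ are at most $m$. By case (b), for all but finitely many primes $\fp$ of degree one, none of them lowers the essential dimension of $Y\to X$ below $\min(n,3)$.

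This class can be very large. Let $h$ be a nonconstant rational function, and let $U$ be the locus where $h$ is defined and different from $0$, $1$ and $\infty$. The class then contains the pullbacks by $h$ of all covers of $\PP^1$ branched over these three points with indices at most $m$. For $m\geq7$, every finite group is a subgroup of the monodromy group of such a cover.

\subsection{Rationally connected bases of any dimension}

\begin{subcorollary}
Let $p$ be large, and let $B\dashrightarrow X$ be a dominant rational map from a rationally connected variety of any dimension. Then the pullback of $Y\to X$ to $B$ has essential dimension at least $\min(n,3)$.
\end{subcorollary}

\begin{proof}
The algebraic closure of $\C(X)$ in $\C(B)$ is the function field of a rationally connected variety. By Theorem \ref{thm:main}(1), the pullback is therefore irreducible. If its essential dimension is less than $\min(n,3)$, it has a compression onto a variety $Z$ of general type with $\dim Z<n$. Let $W$ be a model of the compositum of $\C(Y)$ and $\C(Z)$. By case (A) of Proposition \ref{prop:key} and the pushforward argument in the proof of Theorem \ref{thm:main}, the quotient $W/G$ is of general type. But $B$ dominates $W/G$, which is a contradiction.
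\end{proof}

\section{Examples of compressions}\label{sec:limits}

The following covers all become compressible over a variety that is not of general type. They show that the conclusion of Theorem \ref{thm:main} is not a formal consequence of incompressibility.

\subsection{Versal covers}

Let $V$ be a faithful representation of a finite group $G$, and let $D$ be a faithful $G$-curve with $D/G=\PP^1$. The variety $(V\times D)/G$ is birational to a vector bundle over $\PP^1$, so it is rational. It dominates $V/G$. The pullback of $V\to V/G$ to it is irreducible and has essential dimension at most $1$. The same holds on a general linear subspace of dimension $\dim V\geq2$ in a rational parametrization. For this reason our method says nothing about the general polynomial.

\subsection{Products of modular curves}

Let $p\geq5$. The cover $X(p)\times X(p)\to X(1)\times X(1)$ has a point fixed by $(\mathbb Z/p)^2$ over a pair of cusps, so it is incompressible. Its pullback to the ruled surface $X(p)\times X(1)$ has essential dimension $1$. Here the fixed loci of group elements are not all isolated, which is where Section \ref{sec:hmv} uses that $F$ is a field.

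\subsection{Kuga varieties}

Let $\mathcal Y_{1,N}$ be the universal elliptic curve with full level $N$ structure. For $p\neq3$, the congruence cover $\mathcal Y_{1,3p}\to\mathcal Y_{1,3}$ of \cite{Che26} is $p$-incompressible. Pull it back along the multiplication map $[p]\colon\mathcal Y_{1,3}\to\mathcal Y_{1,3}$, whose source is a rational surface. The structure group reduces to $SL_2(\F_p)$, and the resulting torsor comes from the modular curve. So the essential dimension drops from $2$ to $1$.

\end{document}
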